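# Equivariant Kan fibrations of 01-substitution sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swan constructively built an algebraic weak factorisation system (awfs) on 01-substitution sets whose algebras are the uniform Kan fibrations. It is known to underlie a model structure that does not present spaces. We show that it is the case $d=1$ of a family indexed by $1\le d\le\infty$. Constructively, each member has the Frobenius property and underlies a proper monoidal model structure. Classically, we identify the homotopy theory of each member as a presheaf ∞-topos, which is equivalent to spaces exactly when $d=\infty$. We also characterise the left maps of Swan's original awfs by explicit homotopy invariants.

## 1. Introduction

### Previous results

Let $\mathcal E$ be the category of 01-substitution sets. By Pitts [P], it is equivalent to the cubical sets of Bezem, Coquand and Huber [BCH]. These cubes have symmetries, but no diagonals or connections.

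- Swan [S1] constructed an awfs on $\mathcal E$ whose algebras are the maps with uniform Kan filling operators. General constructive small object arguments are now available [CS1, BBS].
- Swan [S2] treated identity types using a second awfs and announced a model structure. Awodey, Cavallo, Coquand, Riehl and Sattler [ACCRS, §1.3] explain how this model structure follows from Huber's fibrant universe [H].
- That model structure does not present spaces [Sa2, C]; see also [ACCRS, §1.4]. To my knowledge, the homotopy theory it does present has not been identified.
- Constructive model structures that classically present spaces exist on other sites. These include cartesian cubes [ACCRS], cartesian cubes with one connection [CS2], and simplices [GSS]. On $\mathcal E$ itself, the classical test model structure presents spaces [BM].

### New results

Let $f:X\to Y$ be a map in $\mathcal E$, let $A,B$ be disjoint finite sets of names, and let $\varepsilon\in2=\{0,1\}$. Write $x(B:=\varepsilon)$ for the substitution of $\varepsilon$ for every name in $B$.

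**Definition.** An *$(A,B,\varepsilon)$-box* over $f$ consists of $y\in Y$, a *base* $u\in X$, and *sides* $u_{a,i}\in X$ for $(a,i)\in A\times2$, such that
$$B\,\#\,u,\qquad a\,\#\,u_{a,i},\qquad fu=y(B:=\varepsilon),\qquad fu_{a,i}=y(a:=i),$$
$$u_{a,i}(B:=\varepsilon)=u(a:=i),\qquad u_{a,i}(a':=i')=u_{a',i'}(a:=i)\quad(a\ne a').$$
A *filler* is an $x\in X$ with $fx=y$, $x(B:=\varepsilon)=u$ and $x(a:=i)=u_{a,i}$.

A *$d$-Kan structure* on $f$ chooses a filler for every box with $1\le|B|\le d$. The choice must commute with all permutations of names, and with substitutions for names outside $A\cup B$. A map with such a structure is a *$d$-fibration*.

A 1-Kan structure is exactly a pair of Kan filling operators as in [S1].

**Theorem A (constructive).** *Let $d\in\{1,2,\dots,\infty\}$.*

1. *There is an awfs on $\mathcal E$ whose algebras are precisely the maps with a $d$-Kan structure.*
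2. *Its left maps are stable under pullback along $d$-fibrations (the Frobenius property).*
3. *The $d$-fibrations extend along left maps and have the equivalence extension property.*
4. *The left maps and the $d$-fibrations are the trivial cofibrations and the fibrations of a proper model structure. Its cofibrations are the monomorphisms with decidable image, and it is monoidal for the separated product.*

Let $\mathcal M_d$ be the ∞-category presented by this model structure, and let $\mathcal P$ denote presheaves of spaces. Let $\mathcal Q$ be the category of *quotient cubes* $\square^S/H$, where a finite group $H$ acts on a finite set $S$. Its objects are the pairs $(S,H)$, and its morphisms are all maps in $\mathcal E$ between the quotients. Let $W_d$ consist of the projections
$$\square^{S\sqcup B}/H\longrightarrow\square^S/H,$$
where $S$ and $B$ are finite $H$-sets and $1\le|B|\le d$.

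**Theorem B (classical).**

1. *For every $d$, there is an equivalence $\mathcal M_d\simeq\mathcal P(\mathcal Q[W_d^{-1}])$, where the localisation is ∞-categorical.*
2. *For $d=\infty$, geometric realisation $\mathcal E\to\mathbf{Top}$ is a left Quillen equivalence.*
3. *The object $\square^n/\Sigma_n$ is contractible in $\mathcal M_d$ if and only if $n\le d$. The model structures are therefore pairwise distinct. For finite $d$, $\mathcal M_d$ is not equivalent to spaces.*

Call $\square^S/H$ *reduced* if no point of $S$ is fixed by all of $H$. This includes $\square^\emptyset=1$. Write $[-,-]$ for the internal hom of the separated product. Write $\|Z\|$ for the classifying space of the category of cubes over $Z$.

**Theorem C (classical).**

1. *For reduced $Q$ and every $X\in\mathcal E$, fibrant or not, $\operatorname{Map}_{\mathcal M_1}(Q,X)\simeq\|[Q,X]\|$, naturally in $X$.*
2. *A map $i$ is a left map of Swan's awfs if and only if it is monic and $\|[Q,i]\|$ is a weak homotopy equivalence for every reduced $Q$.*
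3. *We have $\operatorname{Map}_{\mathcal M_1}(1,\square^2/\Sigma_2)\simeq\Sigma\mathbb{RP}^\infty$. The ∞-topos $\mathcal M_1$ is not generated under colimits by truncated objects. In particular, it is not equivalent to sheaves or hypersheaves on any ordinary site.*

Theorem A is known for $d=1$, as is the failure of $\mathcal M_1$ to be spaces. Part A(1) also follows from the general small object arguments, but we need its explicit cell structure. The new results are A(2)–(4) for $d\ge2$, and Theorems B and C apart from that known failure.

**Sources of ideas.** Equivariant filling in several directions comes from [ACCRS]. Their Frobenius argument uses diagonals, and that of [GS] uses connections, so Section 4 gives a different argument. Section 5 follows the strategy of [KL, Sa1]. Sections 6 and 7 are modelled on Elmendorf's theorem [E]. Symmetric quotients of cubes, and maps out of them, serve as obstructions in [Sa2, C]. To my recollection, the computation of $\|\square^2/\Sigma_2\|$ in Section 7 is due to Buchholtz.

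## 2. Preliminaries

Sections 2–5 use neither excluded middle nor choice. The set $\mathbb A$ of names is countably infinite and has decidable equality. We use the following standard facts [P, H, S1, S2].

For a finite set $S$, the cube $\square^S$ is the set of functions $S\to\mathbb A\sqcup2$ that are injective on the preimage of $\mathbb A$. Put $I=\square^1$ and $X(S)=\mathcal E(\square^S,X)$. For $S\subseteq\mathbb A$, this is the set of elements of $X$ supported by $S$. The category $\mathcal E$ is equivalent to presheaves on the full subcategory $\square$ of cubes. Colimits and finite limits are also computed on underlying sets.

The separated product $X\otimes Y=\{(x,y):x\,\#\,y\}$ is a closed symmetric monoidal structure with unit $1$, and $\square^S\otimes\square^T=\square^{S\sqcup T}$. Write $\hat\otimes$ for its pushout product. The object $[\square^S,X]$ is the iterated name abstraction. For injective $t:S\to\mathbb A$, evaluation at $t$ is a bijection
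$$\{z\in[\square^S,X]:z\,\#\,t\}\xrightarrow{\ \cong\ }X.\tag{1}$$

A *homotopy* is a map $X\otimes I\to Y$. An *instance* of an element $x$ is an element $x\sigma$, where $\sigma$ is a finite, possibly empty, list of substitutions. A finite support of $x$ gives a finite list of all its instances.

A *cofibration* is a monomorphism with decidable image. Cofibrations are closed under pullbacks, pushouts, coproducts, countable composites, retracts, finite unions and $\hat\otimes$. The quotient of an equivariant cofibration by a finite group is a cofibration. A *trivial fibration* is a map with the right lifting property against cofibrations.

These two classes form a weak factorisation system. Given $X\to Y$, let $Z(S)$ consist of a map $\square^S\to Y$ together with a lift to $X$ on a decidable subobject of $\square^S$. The map $X\to Z$ picks out the total lifts and is a cofibration. The map $Z\to Y$ is a trivial fibration: for a cofibration $\Delta\subseteq\Gamma$, a partial lift on $\Delta$ with decidable domain is also one on $\Gamma$.

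Fix $d$, and abbreviate "$d$-fibration" to "fibration". Lifting structures are carried along as data. Each proof below constructs its structures from the given ones, so no choice is needed to apply it to a family or to iterate it.

## 3. The factorisation system

Let a finite group $G$ act on $B=\{1,\dots,k\}$, where $1\le k\le d$. Let $m:\Delta\subseteq\Gamma$ be a cofibration of $G$-objects. Write $\varepsilon:1\to\square^B$ for the vertex with all coordinates $\varepsilon$. We call the cofibration
$$(m\,\hat\otimes\,\varepsilon)/G:\quad(\Delta\otimes\square^B\cup\Gamma\otimes\{\varepsilon\})/G\longrightarrow(\Gamma\otimes\square^B)/G\tag{2}$$
*elementary*. A *basic* map is a coproduct of a given family of elementary maps. Lifting problems and solutions for (2) are the same as $G$-invariant ones for $m\,\hat\otimes\,\varepsilon$.

For $\tau=(n,k,\varepsilon)$ with $n\ge0$ and $1\le k\le d$, put $G_\tau=\Sigma_n\times\Sigma_k$ and
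$$\iota_\tau=(\partial\square^n\subseteq\square^n)\,\hat\otimes\,\varepsilon:\ \sqcap_\tau\to\square^{n+k},\qquad D_\tau(f)=[\sqcap_\tau,X]\times_{[\sqcap_\tau,Y]}[\square^{n+k},Y].$$
By (1), an element of $D_\tau(f)$ is a box in which the names of $A$ and $B$ have been ordered and abstracted. A $d$-Kan structure is therefore a family of $G_\tau$-equivariant sections of the maps $[\square^{n+k},X]\to D_\tau(f)$. Equivalently, it is a solution to the canonical lifting problem of the basic map
$$\coprod_\tau(D_\tau(f)\otimes\iota_\tau)/G_\tau\tag{3}$$
against $f$.

**Lemma 1.** *A map is a fibration if and only if it lifts against all basic maps.*

*Proof.* Lifting against (3) gives a $d$-Kan structure. Conversely, let $f:X\to Y$ have such a structure, and consider an invariant problem
$$u:\Delta\otimes\square^B\cup\Gamma\otimes\{\varepsilon\}\to X,\qquad y:\Gamma\otimes\square^B\to Y.$$

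For $\gamma\in\Gamma$, let $A(\gamma)$ be the set of names $a$ such that $\gamma\sigma\notin\Delta$ and $\gamma\sigma(a:=i)\in\Delta$ for some $\sigma$ and $i$. This is a decidable subset of any finite support of $\gamma$, so it is finite. The function $A$ is $G$-invariant and commutes with permutations. It also has these properties:

- (i) $A(\gamma(a:=i))\subseteq A(\gamma)\setminus\{a\}$.
- (ii) If $c\notin A(\gamma)$, then $\gamma\sigma\in\Delta\iff\gamma(c:=i)\sigma\in\Delta$ for all $\sigma$. Hence $A(\gamma(c:=i))=A(\gamma)$.

Property (i) holds because instances of $\gamma(a:=i)$ are instances of $\gamma$ for which $a$ is fresh. For (ii), delete the substitutions for $c$ from $\sigma$ to obtain $\sigma'$. Both conditions are then equivalent to $\gamma\sigma'\in\Delta$.

For injective $t:B\to\mathbb A$ fresh for $\gamma$, we define $\ell(\gamma,t)$ over $y(\gamma,t)$ by induction on $|A(\gamma)|$. We prove at the same time that
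$$\ell(\gamma,t)(t(B):=\varepsilon)=u(\gamma,\varepsilon),\qquad\ell(\gamma,t)(c:=i)=\ell(\gamma(c:=i),t)\quad(c\notin t(B)).\tag{4}$$

If $\gamma\in\Delta$, put $\ell(\gamma,t)=u(\gamma,t)$. Otherwise take the chosen filler of the $(A(\gamma),t(B),\varepsilon)$-box over $y(\gamma,t)$ with base $u(\gamma,\varepsilon)$ and sides $\ell(\gamma(a:=i),t)$. By (i) and induction, these sides are defined and form a box.

The filler equations give (4), except when $c\notin A(\gamma)$. In that case, (ii) and induction show that substituting $c:=i$ in the box for $(\gamma,t)$ gives the box for $(\gamma(c:=i),t)$. Uniformity then gives (4).

The same induction shows that $\ell$ commutes with permutations. It also shows that $\ell$ is $G$-invariant, because $(\gamma,t)$ and $(g\gamma,gt)$ determine the same box. By (1) and (4), $\ell$ defines a morphism $\Gamma\to[\square^B,X]$, whose transpose solves the problem. ∎

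**Proposition 2.** *There is an awfs $f=\rho_f\lambda_f$ whose algebras are the maps with a $d$-Kan structure. Each $\lambda_f$ is a countable composite of pushouts of basic maps.*

*Proof.* Let $\mathcal J$ be the small category of arrows $\square^C\otimes\iota_\tau$. Its morphisms are the $\alpha\otimes g$, with $\alpha$ a map of cubes and $g\in G_\tau$. Coherent lifting operations against $\mathcal J$ are exactly $d$-Kan structures.

We use a formal result [B, Proposition 13], recalled in [BBS, Theorem 1]: if the forgetful functor from maps with coherent $\mathcal J$-lifting operations to the arrow category has a left adjoint, then they are the algebras of an awfs. It remains to construct the free structured map on $f:X\to Y$.

Put $K_0=X$, $D_\tau^{-1}=\emptyset$ and $D^r_\tau=D_\tau(K_r\to Y)$. Suppose that $K_{r-1}\subseteq K_r$ is a cofibration, and that the boxes of $K_{r-1}$ have been given fillers in $K_r$. A box lies in $K_{r-1}$ exactly when its base and its finitely many sides do. So $m^r_\tau:D^{r-1}_\tau\to D^r_\tau$ is a cofibration.

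Obtain $K_{r+1}$ from $K_r$, over $Y$, by attaching the basic map
$$\coprod_\tau(m^r_\tau\,\hat\otimes\,\iota_\tau)/G_\tau.$$
The attaching map is evaluation on $D^r_\tau\otimes\sqcap_\tau$. On $D^{r-1}_\tau\otimes\square^{n+k}$ it is given by the previous fillers. The boxes of $K_r$ now have fillers in $K_{r+1}$, extending the previous choice.

Every box of $Kf=\bigcup_rK_r$ lies in some $K_r$, so $\rho_f:Kf\to Y$ has a $d$-Kan structure. Consider a square from $f$ to a structured map. By the universal property of the pushouts, it extends at each stage in exactly one way that preserves the chosen fillers. Thus $\rho_f$ is free. ∎

This proves A(1). Call the left maps of the underlying weak factorisation system *anodyne*. An anodyne map $i$ is a retract of $\lambda_i$ under its domain, so it is a cofibration. Consequently trivial fibrations are fibrations.

**Lemma 3.**

1. *The pushout product of a cofibration and an anodyne map is anodyne.*
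2. *If $f$ is a fibration and both $i$ and $fi$ are anodyne, then $f$ is a trivial fibration.*
3. *If $f,g$ are composable fibrations and two of $f,g,gf$ are trivial fibrations, so is the third.*
4. *Every trivial fibration over the domain of a cofibration is the restriction of one over its codomain.*

*Proof.* (1) Let $m$ be a cofibration. Giving it trivial group actions shows that $m\,\hat\otimes\,{-}$ preserves basic maps. By Lemma 1, the pullback-hom with $m$ preserves fibrations. The claim follows by adjunction.

(2) Lifting $fi$ against $f$ gives a section $s$ with $sfi=i$. Lifting $i\,\hat\otimes\,(\partial I\subseteq I)$ against $f$ gives a fibrewise homotopy $h$ from $sf$ to the identity.

Now let $(u,y)$ be a lifting problem of a cofibration $m:\Delta\subseteq\Gamma$ against $f$. Lift $m\,\hat\otimes\,0$ over the constant homotopy at $y$, using $sy$ at $0$ and $h(u\otimes I)$ on $\Delta\otimes I$. The end at $1$ solves the problem.

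(3) Trivial fibrations compose. If $f$ and $gf$ are trivial, a section of $f$ makes $g$ a retract of $gf$.

Suppose that $g$ and $gf$ are trivial, and let $(u,y)$ be a problem of $m:\Delta\subseteq\Gamma$ against $f$. Solve $(u,gy)$ against $gf$, obtaining $x$. Since $g$ is trivial, there is a homotopy from $fx$ to $y$ that is constant on $\Delta$. Lift it through $f$, starting at $x$ and constant on $\Delta$. Its end solves the problem.

(4) For a cofibration $k$, the functor $k^*$ preserves cofibrations, so its right adjoint $k_*$ preserves trivial fibrations. Since $k$ is monic, $k^*k_*\cong\mathrm{id}$. ∎

## 4. The Frobenius property

We will cover the total space of a fibration over $\Gamma\otimes\square^B$ by an object $T\otimes\square^B$. A lifting problem can be solved on this cover. We then correct the solution, one dimension at a time, until it descends.

**Proposition 4.** *The pullback of an anodyne map along a fibration is anodyne.*

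*Proof.* First consider the elementary map (2) and a fibration $\bar p:\bar E\to(\Gamma\otimes\square^B)/G$. Let $p:E\to\Gamma\otimes\square^B$ be the pullback of $\bar p$, so that $E/G=\bar E$. Put
$$E^\circ=p^{-1}(\Delta\otimes\square^B\cup\Gamma\otimes\{\varepsilon\}).$$
Let $u:E^\circ\to X$ and $y:E\to Y$ be an invariant lifting problem against a fibration $f:X\to Y$. We must find an invariant solution.

**Step 1: the objects associated with faces.** A *face* $F\subseteq\square^B$ is obtained by fixing disjoint sets of coordinates $B_0$ and $B_1$ at $0$ and $1$. An element of $F$ is *generic* in $F$ if its other coordinates are names. Every $t\in\square^B$ is generic in exactly one face, whose dimension we denote by $\dim t$.

Define
$$E_F=\Gamma\times_{[F,\Gamma\otimes\square^B]}[F,E],$$
using the transpose of the inclusion $\Gamma\otimes F\subseteq\Gamma\otimes\square^B$. For $t$ generic in $F$, (1) shows that evaluation at $t$ is a bijection
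$$\{z\in E_F:z\,\#\,t\}\ \cong\ \{e\in E:p(e)=(\gamma,t)\text{ for some }\gamma\}.\tag{5}$$

Put $T=E_{\square^B}$. Let $\pi:T\to\Gamma$ be the projection, $q_F:T\to E_F$ the restriction, and $c:T\otimes\square^B\to E$ the evaluation. These maps are compatible with the $G$-actions, and $pc=\pi\otimes\mathrm{id}$.

If $t\in F$, then $c(x,t)$ depends only on $q_Fx$ and $t$. If $t$ is generic in $F$, then (5) gives
$$c(x,t)=c(x',t)\iff q_Fx=q_Fx'.\tag{6}$$

**Step 2: $q_F$ is an equivariant trivial fibration.** Let $G_F$ be the stabiliser of $F$. It preserves $B_0$ and $B_1$. Consider a $G_F$-equivariant lifting problem of a cofibration $m'$ against $q_F$. It transposes to an invariant problem of $m'\,\hat\otimes\,(F\subseteq\square^B)$ against $\bar p$. An invariant solution of the latter gives an equivariant solution of the former.

Factor $F\subseteq\square^B$ by first releasing the coordinates in $B_0$, and then those in $B_1$. This splits the problem into two successive problems of the form (2), with group $G_F$ and direction sets $B_0$ and $B_1$. We omit a step if its set is empty. Lemma 1 solves both.

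Apply this first to $\emptyset\to E_F$ and then to $T\otimes\partial I\to T\otimes I$. We obtain a $G_F$-equivariant section $s_F$ of $q_F$, and a $G_F$-equivariant homotopy $h_F:T\otimes I\to T$ with
$$h_F(x,0)=x,\qquad h_F(x,1)=s_Fq_Fx,\qquad q_Fh_F(x,i)=q_Fx.$$
Do this for the lexicographically first face in each $G$-orbit, and transport along $G$. The families $(s_F)$ and $(h_F)$ are then $G$-equivariant. By (5) and the existence of the $s_F$, the map $c$ is surjective.

**Step 3: a solution on the cover.** Put
$$N=c^{-1}E^\circ=\pi^{-1}\Delta\otimes\square^B\cup T\otimes\{\varepsilon\}.$$
Call an invariant map $\ell:T\otimes\square^B\to X$ *admissible* if $f\ell=yc$ and $\ell|_N=uc$. Lemma 1 provides an admissible map.

**Step 4: descent.** Let $0\le r\le|B|$. Suppose that $\ell$ is admissible and satisfies
$$c(x,t)=c(x',t)\ \Longrightarrow\ \ell(x,t)=\ell(x',t)\qquad\text{whenever }\dim t<r.\tag{$*_r$}$$
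This condition is vacuous for $r=0$. We construct an admissible map satisfying $(*_{r+1})$.

Let $\mathrm{sk}_r\subseteq\square^B$ be the union of the $r$-dimensional faces. Define a partial homotopy by
$$h(x,t,i)=\begin{cases}\ell(h_F(x,i),t)&\text{if }t\in F\text{ and }\dim F=r,\\ \ell(x,t)&\text{if }(x,t)\in N\text{ or }i=0.\end{cases}$$
For $t\in F$ we have $c(h_F(x,i),t)=c(x,t)$. It follows that the first formula equals $\ell(x,t)$ on every overlap:

- If $t$ lies in two distinct $r$-faces, then $\dim t<r$ and $(*_r)$ applies.
- If $(x,t)\in N$, then $(h_F(x,i),t)\in N$ too, and $\ell=uc$ on $N$.
- If $i=0$, then $h_F(x,0)=x$.

So $h$ is well defined and invariant, and it lies over the constant homotopy at $yc$. Its domain is that of
$$(T\otimes\mathrm{sk}_r\cup N\subseteq T\otimes\square^B)\ \hat\otimes\ (0:1\to I).$$
By Lemma 1 it extends invariantly over the same constant homotopy. Let $\ell'$ be the end at $1$. This map is admissible, and it agrees with $\ell$ when $\dim t<r$. If $t$ is generic in an $r$-face $F$, then
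$$\ell'(x,t)=\ell(s_Fq_Fx,t).$$
By (6), $\ell'$ satisfies $(*_{r+1})$.

After the step $r=|B|$, we have an admissible map that is constant on the fibres of the surjection $c$. It descends to the required invariant solution $E\to X$.

**Step 5: arbitrary anodyne maps.** Taking coproducts proves the claim for basic maps. Let $p$ now be any fibration, and let $f$ be a fibration in the slice over its domain. A lifting problem of a basic map $j$ against $p_*f$ transposes to a problem of $p^*j$ against $f$. Here $p^*j$ is the pullback of $j$ along a pullback of $p$, so the problem has a solution.

By Lemma 1, $p_*$ preserves fibrations. By adjunction, $p^*$ preserves anodyne maps. ∎

## 5. Extension properties and the model structure

A *weak equivalence* is an anodyne map followed by a trivial fibration.

**Lemma 5 (equivalence extension).** *Let $U\subseteq V$ be a cofibration, and let $E\to U$ and $E^1\to V$ be fibrations. Let $w:E\to E^1|_U$ be a weak equivalence over $U$. Then there are a fibration $E'\to V$ and a weak equivalence $E'\to E^1$ over $V$ that restrict to $E$ and $w$.*

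*Proof.* Write $w$ as an anodyne inclusion $E\subseteq Z$ followed by a trivial fibration $Z\to E^1|_U$. By Lemma 3(4), the latter extends to a trivial fibration $Z'\to E^1$. Thus $Z'\to V$ is a fibration with $Z'|_U=Z$. Define
$$E'=\{z\in Z':\text{every instance of }z\text{ that lies in }Z\text{ lies in }E\}.$$
This is a decidable subobject, and $E'\cap Z=E$.

Lifting $E\subseteq Z$ against $E\to U$ gives a retraction $Z\to E$ over $U$. Lemma 3(1) gives a homotopy $h$ from $\mathrm{id}_Z$ to this retraction, over $U$ and constant on $E$. Lift $(Z\cup E'\subseteq Z')\,\hat\otimes\,0$ against $Z'\to V$. This gives a homotopy $h'$ over $V$ that starts at $\mathrm{id}_{Z'}$, extends $h$, and is constant on $E'$.

Its end $h'_1$ takes values in $E'$. Indeed, if $h'_1(z)\sigma=h'_1(z\sigma)$ lies in $Z$, then $z\sigma$ lies over $U$. Hence $h'_1(z\sigma)=h_1(z\sigma)\in E$. So $E'$ is a retract of $Z'$ over $V$, and $E'\to V$ is a fibration.

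Finally, $E'\subseteq Z'$ is anodyne. Given a problem $(u,y)$ against a fibration, lift the homotopy $yh'$ with value $uh'_1$ at $1$ and constant value $u$ on $E'$. Its end at $0$ solves the problem. ∎

**Proposition 6 (fibration extension).** *If $U\to V$ is anodyne, every fibration over $U$ is the restriction of a fibration over $V$.*

*Proof.* **Basic maps.** It suffices to treat (2). Put $V_0=(\Gamma\otimes\{\varepsilon\})/G$. Projection gives a retraction $r:V\to V_0$. The inclusion $V_0\subseteq U$ is anodyne, since it is a pushout of the elementary map $\Delta/G\to(\Delta\otimes\square^B)/G$.

Given a fibration $E\to U$, put $E_0=E|_{V_0}$ and $E^1=r^*E_0$. By Proposition 4, both $E_0\to E$ and $E_0\to E^1|_U$ are anodyne. Lifting gives a map $w:E\to E^1|_U$ over $U$ and under $E_0$. By Lemma 3(2), $\rho_w$ is a trivial fibration. So $w$ is a weak equivalence, and Lemma 5 extends $E$ to a fibration $p:E'\to V$.

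We can also make the Kan structure of $p$ restrict to the given one over $U$. The map $m_\tau:D_\tau(p|_U)\to D_\tau(p)$ is an equivariant cofibration, since its image consists of the boxes with $y\in U$. Lift $(m_\tau\,\hat\otimes\,\iota_\tau)/G_\tau$ against $p$, prescribing the given fillers on $D_\tau(p|_U)$. This yields the required structure.

**Pushouts.** Let $K'=K\sqcup_UV$ with $U\to V$ basic, and let $E_K\to K$ be a structured fibration. Pull it back to $E_U$, and extend this to $E_V$ together with its structure. Put $E_{K'}=E_K\sqcup_{E_U}E_V$. On underlying sets one sees that its pullbacks to $K$ and $V$ are $E_K$ and $E_V$.

Fill a box over $y\in K$ using $E_K$. Any other $y\in K'$ comes from a unique element of $V\setminus U$, and we fill boxes over it using $E_V$. These choices are uniform because the two structures agree over $U$.

**General maps.** Let $i:U\to V$ be anodyne. Iterating along the stages of Proposition 2 gives compatible structured fibrations over the $K_r$. Their union is a structured fibration over $Ki$, since each box lies over some stage. Pull it back along the map $V\to Ki$ under $U$ that exhibits $i$ as a retract of $\lambda_i$. ∎

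**Proof of Theorem A.** Parts (1)–(3) have been proved. For (4) we use Sattler's criterion [Sa1, Theorem 2.8], whose proof is a finite constructive diagram argument.

The criterion concerns a finitely complete and cocomplete category with weak factorisation systems (cofibration, trivial fibration) and (anodyne, fibration), where anodyne maps are cofibrations. These form a right proper model structure provided that:

- the statements of Lemma 3(2) and 3(3) hold;
- fibrations and trivial fibrations extend along anodyne maps;
- the Frobenius property holds.

We have verified all of these. The model structure is left proper because every object is cofibrant. It is monoidal by Lemma 3(1). ∎

## 6. The homotopy theories

From now on we work classically, so every element has a least support. Write $\mathcal S$ for the ∞-category of spaces.

Call a functor from $\mathcal E$, or from $G$-objects in $\mathcal E$, to a cocomplete ∞-category *cellular* if it preserves coproducts, pushouts along monomorphisms, and unions of countable chains of monomorphisms. These are homotopy colimits in our model structures. Thus the localisation $\mathrm{loc}:\mathcal E\to\mathcal M_d$ is cellular; see [Ci, Chapter 7].

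**Lemma 7.** *Let $G$ be finite. Every monomorphism of $G$-objects is a countable composite of pushouts of coproducts of maps*
$$G\times_H\partial\square^S\to G\times_H\square^S,\qquad H\le G\times\Sigma_S.$$
*A transformation of cellular functors that is invertible at all the objects $G\times_H\square^S$ is invertible.*

*Proof.* Adjoin the missing elements in order of the size of their least supports. Choose one element $x$ from each orbit under $G$ and permutations of names. Let $S$ be its least support, and let $H\le G\times\Sigma_S$ be its stabiliser.

The map from $G\times_H\square^S$ classifying $x$ sends the complement of the boundary bijectively onto the orbit of $x$. It sends the boundary to elements with smaller support. This gives the required pushouts.

For the second claim, first treat objects whose least supports have size at most $n$, by induction on $n$. The boundaries attached at stage $n$ are covered by the induction hypothesis. Then pass to unions. ∎

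**Lemma 8.** *A cellular functor $F$ on $\mathcal E$ inverts all weak equivalences if and only if it inverts $W_d$.*

*Proof.* Each map in $W_d$ has an elementary section, so it is a weak equivalence.

Conversely, suppose that $F$ inverts $W_d$. Fix $G$ and $B$ as in (2). The projection
$$F((\Gamma\otimes\square^B)/G)\to F(\Gamma/G)$$
is a transformation of cellular functors of $\Gamma$. At $\Gamma=G\times_H\square^S$, it is the image of $\square^{S\sqcup B}/H\to\square^S/H$. By Lemma 7 it is always invertible.

Hence $F$ inverts the sections $\Gamma/G\to(\Gamma\otimes\square^B)/G$. By a pushout and two-out-of-three, it inverts (2). By Proposition 2 it inverts all anodyne maps.

A trivial fibration $q:X\to Y$ has a section $s$ and a homotopy from $sq$ to the identity. Since $F$ inverts $X\otimes I\to X$, it inverts $q$. ∎

**Proof of B(1).** Let $\mathcal P_d\subseteq\mathcal P(\mathcal Q)$ consist of the presheaves that invert $W_d$, so that $\mathcal P_d\simeq\mathcal P(\mathcal Q[W_d^{-1}])$. The reflection $L$ onto $\mathcal P_d$ sends representables to representables. Every colimit-preserving functor on $\mathcal P(\mathcal Q)$ that inverts $W_d$ factors through $L$ [L, 5.5.4.20].

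Define $\nu:\mathcal E\to\mathcal P(\mathcal Q)$ by
$$(\nu X)(\square^S/H)=\mathcal E(\square^S/H,X)=X(S)^H.$$
Fixed points preserve coproducts, increasing unions, and pushouts along injections. These colimits of sets are also colimits of spaces. So $\nu$ is cellular, and it restricts to the Yoneda embedding on $\mathcal Q$.

By Lemma 8, $L\nu$ induces a functor
$$\bar\nu:\mathcal M_d\to\mathcal P_d.$$
It preserves coproducts. It also preserves pushouts, since every span in $\mathcal M_d$ is represented by a span of cofibrations. It therefore preserves all small colimits [L, 4.4.2.7].

In the other direction, extend $\mathrm{loc}|_{\mathcal Q}$ to a colimit-preserving functor $R:\mathcal P(\mathcal Q)\to\mathcal M_d$. This inverts $W_d$, so $R\simeq\bar RL$ for a functor $\bar R$ on $\mathcal P_d$. The functors $\bar\nu R$ and $L$ preserve colimits and agree on $\mathcal Q$. Hence $\bar\nu\bar R\simeq\mathrm{id}$.

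Finally, there is a natural map
$$R\nu X=\operatorname*{colim}_{Q\to X}\mathrm{loc}(Q)\longrightarrow\mathrm{loc}(X).$$
Both sides are cellular, and the map is invertible for $X\in\mathcal Q$. By Lemma 7 it is invertible for all $X$. Hence $\bar R\bar\nu\simeq\mathrm{id}$. ∎

The proof gives, for $Q\in\mathcal Q$,
$$\operatorname{Map}_{\mathcal M_d}(Q,X)\simeq(L\nu X)(Q).\tag{7}$$
Moreover, $\operatorname{Map}_{\mathcal M_d}(Q,-)$ preserves colimits, because $Q$ corresponds to a representable presheaf.

**Proof of B(2).** A presheaf inverting $W_\infty$ inverts every map $Q\to1$, so it is constant. Since $\mathcal Q$ has a terminal object, $\mathcal P_\infty\simeq\mathcal S$.

Let $\mathrm{Tr}:\mathcal E\to\mathbf{sSet}$ be the left adjoint extending $\square^S\mapsto(\Delta^1)^S$. It sends $\partial\square^S/H\to\square^S/H$ to the quotient by $H$ of the boundary inclusion of $(\Delta^1)^S$, which is monic. By Lemma 7 it preserves monomorphisms. Its composite with $\mathbf{sSet}\to\mathcal S$ is therefore cellular.

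The realisation of $\mathrm{Tr}(\square^S/H)$ is $[0,1]^S/H$, which contracts radially to the origin. By Lemma 8, $\mathrm{Tr}$ preserves weak equivalences, so it is left Quillen.

Its derived functor $\mathcal S\simeq\mathcal M_\infty\to\mathcal S$ preserves colimits and the point, so it is an equivalence. Now compose with the Quillen equivalence $\mathbf{sSet}\to\mathbf{Top}$. ∎

**Proof of B(3).** Put $Q_n=\square^n/\Sigma_n$. We have $Q_0=1$, and for $1\le n\le d$ the map $Q_n\to1$ lies in $W_d$.

For the converse we define a functor $O$ from $\mathcal Q$ to pointed sets. Let $O(S,H)$ be the set of $H$-orbits in $S$ of size greater than $d$, together with a base point.

A map $\square^S/H\to\square^{S'}/H'$ is represented by a function $\varphi:S'\to S\sqcup2$ that is injective on $\varphi^{-1}S$. The representative is determined up to $H'$, and for each $h\in H$ there is $h'\in H'$ with $h\varphi=\varphi h'$. Send $Hs$ to $H's'$ if $s=\varphi(s')$. Send it to the base point if $s$ is not in the image of $\varphi$.

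The relation $h\varphi=\varphi h'$ shows that this is independent of the choice of $s$. It also gives $Hs\subseteq\varphi(H's')$, so $|H's'|>d$. The construction is independent of the representative and respects composition.

The functor $O$ inverts $W_d$. For $n>d$ it does not invert $Q_n\to1$, so this map is not invertible in $\mathcal Q[W_d^{-1}]$. By B(1) and the Yoneda lemma, $Q_n$ is not contractible.

For finite $d$, the object $Q_{d+1}$ is thus not terminal, although $\operatorname{Map}(Q_{d+1},-)$ preserves colimits. In $\mathcal S$, only contractible spaces have the latter property [L, 5.1.6.8]. Hence $\mathcal M_d\not\simeq\mathcal S$. ∎

## 7. Swan's original factorisation system

Let $d=1$. Write $\mathrm{el}(Z)$ for the category of cubes over $Z$. Its classifying space is
$$\|Z\|\simeq\operatorname*{colim}_{C\in\square^{\mathrm{op}}}Z(C),$$
with the colimit taken in spaces.

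**Lemma 9.** *The projection $\|Z\otimes I\|\to\|Z\|$ is an equivalence.*

*Proof.* An object of $\mathrm{el}(Z\otimes I)$ is a triple $(C,z,i)$ with $i\in C\sqcup2$ and $z\in Z(C\setminus\{i\})$. Let $P$ be the poset $0\to*\leftarrow1$. Send the triple to
$$\big((C\setminus\{i\},z),\ \bar\imath\big)\in\mathrm{el}(Z)\times P,$$
where $\bar\imath=i$ if $i\in2$, and $\bar\imath=*$ otherwise.

A morphism $(C',z',i')\to(C,z,i)$ is a substitution carrying $i$ to $i'$ and $z$ to $z'$. It can exist only if $\bar\imath'\le\bar\imath$. In that case it amounts to a morphism $(C'\setminus\{i'\},z')\to(C\setminus\{i\},z)$. So our functor is fully faithful, and it is clearly essentially surjective.

Since $P$ is contractible, the inclusion of $Z$ at $0$ induces an equivalence of classifying spaces. This inclusion is a section of the projection. ∎

**Proof of C(1).** Let $Q=\square^S/H$ be reduced. We have $[Q,X](C)=X(S\sqcup C)^H$. If $(x,i)\in(X\otimes I)(S\sqcup C)$ is fixed by $H$, then so is $i\in S\sqcup C\sqcup2$. Since $Q$ is reduced, $i\notin S$. Thus, compatibly with the projections,
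$$[Q,X\otimes I]\cong[Q,X]\otimes I.\tag{8}$$

Define a colimit-preserving functor $\Psi:\mathcal P(\mathcal Q)\to\mathcal S$ by
$$\Psi F=\operatorname*{colim}_{C\in\square^{\mathrm{op}}}F(Q\otimes\square^C).$$
Then $\Psi\nu X=\|[Q,X]\|$. Every map in $W_1$ has the form $X\otimes I\to X$. By (8) and Lemma 9, $\Psi$ inverts $W_1$. It therefore inverts every unit $F\to LF$.

If $F\in\mathcal P_1$, the diagram defining $\Psi F$ is equivalent to the constant diagram at $F(Q)$. The category $\square$ has a terminal object, so it is weakly contractible and $\Psi F\simeq F(Q)$. Together with (7), this gives
$$\|[Q,X]\|=\Psi\nu X\simeq\Psi L\nu X\simeq(L\nu X)(Q)\simeq\operatorname{Map}_{\mathcal M_1}(Q,X).\qquad∎$$

**Proof of C(2).** By B(1), the functors $\operatorname{Map}(Q,-)$ for $Q\in\mathcal Q$ jointly detect equivalences. Deleting the fixed coordinates of $Q$ is a composite of maps in $W_1$, so the reduced $Q$ suffice. By Theorem A, the left maps are the monic weak equivalences. Now apply C(1). ∎

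**Proof of C(3).** The group $\Sigma_2$ fixes the two vertices $00$ and $11$ of $\square^2$, and it acts freely on all other elements. At each level, $Q_2$ is therefore the homotopy pushout of
$$(\square^2)_{h\Sigma_2}\longleftarrow\{00,11\}_{h\Sigma_2}\longrightarrow\{00,11\}.$$
Take colimits over $\square^{\mathrm{op}}$, using that $\|\square^2\|$ is contractible. This exhibits $\|Q_2\|$ as the homotopy pushout of
$$B\Sigma_2\longleftarrow B\Sigma_2\sqcup B\Sigma_2\longrightarrow 2,$$
which is $\Sigma\mathbb{RP}^\infty$. By C(1), this is $\operatorname{Map}(1,Q_2)$.

This space is not truncated. Its homotopy groups are finite, since it is simply connected with finite reduced homology groups. Suppose that only finitely many were nonzero. By Serre's computation for Eilenberg–Mac Lane spaces [Se] and the Serre spectral sequence, the mod 2 Poincaré series of $\Omega\Sigma\mathbb{RP}^\infty$ would converge for $|t|<1$. But by the Bott–Samelson theorem, its homology is a tensor algebra with one generator in each positive degree. That algebra has dimension $2^{n-1}$ in degree $n\ge1$, a contradiction.

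Consider the objects $X$ such that every map $Q_2\to X$ factors through a truncated object. This class contains the truncated objects. It is closed under colimits, because $\operatorname{Map}(Q_2,-)$ preserves them. It does not contain $Q_2$, since otherwise $Q_2$ would be a retract of a truncated object and $\operatorname{Map}(1,Q_2)$ would be truncated.

So the truncated objects do not generate $\mathcal M_1$. Sheaves and hypersheaves on an ordinary site are generated by the sheafified representables, which are 0-truncated. This proves the last assertion. ∎

**Remark.** The weak equivalences of the test model structure on $\mathcal E$ are the maps inverted by $\|-\|$. The object $Q_2$ is contractible in $\mathcal M_\infty$, whereas $\|Q_2\|$ is not. Our model structure for $d=\infty$ therefore differs from the test model structure, although both present spaces and they have the same cofibrations. On cartesian cubical sets, by contrast, the equivariant and test model structures coincide [ACCRS].
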